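\documentclass[12pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Conservation laws characterize the generalized Kupershmidt deformation of discrete integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Kupershmidt deformation couples a bi-Hamiltonian lattice to auxiliary fields without destroying its conservation laws. We prove the converse for the Toda, Kac-van Moerbeke and Ablowitz-Ladik hierarchies. Suppose that the lattice is driven by $d$ auxiliary fields which obey an arbitrary birational recurrence, and that infinitely many of its conservation laws survive. Then all of them survive, there is a Lax representation rational in the spectral parameter, and the system is a generalized Kupershmidt deformation, possibly with coinciding parameters. At most $d/2$ of the parameters are nonzero. We prove a similar theorem, with a sharp bound, for spectral problems of any order. We also give the Lax pairs containing the constants $\mu_j$ that were asked for by Huang, Lin, Yao and Zeng.
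\end{abstract}

\section{Introduction}
The KdV6 equation \cite{KKSST} couples the KdV equation to a field governed by an ordinary differential equation in $x$. Kupershmidt \cite{Ku} expressed this coupling through the two Hamiltonian operators and deduced that the conservation laws of KdV survive. Kersten, Krasil'shchik, Verbovetsky and Vitolo \cite{KKVV} proved that his deformation of a bi-Hamiltonian system is again bi-Hamiltonian. Yao and Zeng \cite{YZ} allowed several auxiliary fields. For a flow $X_m$ with Hamiltonian operators $J$ and $K$, their generalized Kupershmidt deformation (GKD) is
\begin{equation}\label{GKD}
\bu_t=X_m+\sum_{j=1}^NJ\omega_j,\qquad (K-\lambda_jJ)\omega_j=0 .
\end{equation}

Huang, Lin, Yao and Zeng \cite{HLYZ} constructed the GKD of the Toda, Kac-van Moerbeke and Ablowitz-Ladik hierarchies. They wrote the constraints as spectral problems with extra terms containing constants $\mu_j$. Their Lax pairs give the evolution equation once the constraints are imposed. For the first two hierarchies they asked for a Lax pair which contains $\mu_j$ and gives the whole system. Related systems have been obtained from self-consistent sources \cite{LZ}, from poles in the Lax matrix \cite{Kundu}, and as negative flows \cite{PV,A1,A2}. In particular, Adler \cite{A1} found the general negative flow of the Volterra (Kac-van Moerbeke) lattice together with an equivalent zero-curvature equation.

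Each of these constructions starts from a Hamiltonian pair, a recursion operator or a spectral problem. In this paper we assume no such structure for the deformation, and show that it is forced by the conservation laws.

Let $Ef(n)=f(n+1)$, $D=E-1$ and $f^{(k)}=E^kf$. By a \emph{nonholonomic deformation of order $d$} we mean any system
\begin{equation}\label{def}
\bu_t=Y(\chi,\bu^{(-l)},\dots,\bu^{(l)}),\qquad
\chi^{(1)}=\Phi(\chi,\bu^{(-l)},\dots,\bu^{(l)}),
\end{equation}
where $\chi=(\chi_1,\dots,\chi_d)$, the functions $Y$ and $\Phi$ are rational, and $\Phi$ is birational in $\chi$. Recurrences of higher order are included by adding shifted fields to $\chi$. A density $h$, depending on finitely many $\bu^{(k)}$, is \emph{conserved} if $h_t=D\sigma$ for a rational function $\sigma$ of $\chi$ and finitely many $\bu^{(k)}$.

When parameters in \eqref{GKD} merge, one is led to the \emph{confluent GKD}
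\begin{subequations}\label{cGKD}
\begin{align}
&\bu_t=\sum_ic_iX_i+\sum_{j=1}^NJ\omega_{j,1},\\
&(K-\lambda_jJ)\omega_{j,k}=J\omega_{j,k+1},\qquad 1\le k\le m_j,\quad \omega_{j,m_j+1}=0,
\end{align}
\end{subequations}
where the first sum is a finite combination of flows of the hierarchy.

\begin{theorem}\label{main}
Consider the Toda, Kac-van Moerbeke or Ablowitz-Ladik hierarchy, with its standard densities $h_1,h_2,\dots$. Suppose that \eqref{def} conserves infinitely many linearly independent $\CC$-linear combinations of the $h_m$. Then it conserves every $h_m$, and it has a zero-curvature representation rational in the spectral parameter. Moreover, its solutions satisfy a confluent GKD \eqref{cGKD}, with $c_i$ and $\lambda_j$ independent of $n$, and
\[
\sum_jm_j\le d/2 .
\]
For the last two hierarchies a parameter $\lambda_j=0$ is not counted in this sum. For the Toda hierarchy the bound is attained for every even $d$.
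\end{theorem}

Here solutions are required to avoid the zeros of finitely many denominators determined by \eqref{def}. The quantities $c_i$ and $\lambda_j$ are first integrals of the constraint, so they may depend on $t$. Conversely, we shall see that every system \eqref{cGKD} has a rational zero-curvature representation, and this implies the conservation laws.

The proof has two parts. First, the conservation laws force the formal Weyl solutions on the two half-lines to move by one common matrix $V$, which depends on boundedly many sites. Such a common action on Weyl functions is a known feature of Toda flows; see Ong and Remling \cite{OR}. Second, the orbit of $V$ under polynomial loops has dimension at most $d$, and this makes $V$ rational. This step is in the spirit of Kronecker's rationality criterion and of the description of finite-dimensional coadjoint orbits in \cite{PS}.

Section 2 contains the general theorem on $r\times r$ spectral problems. Sections 3, 4 and 5 prove Theorem \ref{main} for the three hierarchies, and Sections 3 and 4 also answer the question of \cite{HLYZ}. Section 6 treats scalar problems of any order and the sharpness of the bound. Section 7 concludes.

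\section{Nonholonomic deformations and conservation laws}
Let $\cF$ be the field of rational functions of the components of all $\bu^{(k)}$, and let $\cE=\cF(\chi)$. By \eqref{def}, $E$ is an automorphism of $\cE$, and $\partial_t$ is a derivation from $\cF$ to $\cE$ commuting with $E$. Put $\KK=\cE((\lambda^{-1}))$. Shifts and derivations act on series coefficientwise. The order of a series is $\ord(c\lambda^{-k}+\cdots)=k$, where $c\ne0$. The matrix units are denoted by $e_{ik}$.

Consider an $r\times r$ spectral problem, $r\ge2$,
\begin{equation}\label{U}
\Psi^{(1)}=U\Psi,\qquad U=\lambda\,\mathbf a\,\be^T+U_0,\qquad \det U=\lambda^\kappa f(\bu)\neq0,\quad\kappa\in\{0,1\}.
\end{equation}
Here $\mathbf a$ and $U_0$ are polynomial in $\bu=\bu^{(0)}$, and $\be$ is a standard basis vector with $\be^T\mathbf a=1$. Put $\cR=\cE[\lambda,\lambda^{-\kappa}]$, so that $U$ is invertible over $\cR$, and write
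\[
\nabla V=V^{(1)}U-UV .
\]

There are a unique column $\psi=\mathbf a^{(-1)}+O(\lambda^{-1})$ and a unique row $\phi=\be^T+O(\lambda^{-1})$ such that
\begin{equation}\label{Weyl}
U\psi=\alpha\psi^{(1)},\qquad \phi^{(1)}U=\beta\phi,\qquad \be^T\psi=\phi\,\be=1
\end{equation}
with scalars $\alpha,\beta$. Indeed, the equations $\psi^{(1)}=U\psi/(\be^TU\psi)$ and $\phi=\phi^{(1)}U/(\phi^{(1)}U\be)$ give each coefficient as a polynomial in the preceding ones. They also show that $\psi$ depends only on $\bu^{(k)}$ with $k<0$, and $\phi$ only on $\bu^{(k)}$ with $k\ge0$. We have $\alpha,\beta=\lambda+O(1)$ and $\phi\psi=1+O(\lambda^{-1})$. The standard densities are defined by
\[
\log(\alpha/\lambda)=\sum_{m\ge1}h_m\lambda^{-m}.
\]
Since $\alpha(\phi\psi)^{(1)}=\beta\,\phi\psi$, we have
\begin{equation}\label{Theta}
\frac{\beta_t}{\beta}=\frac{\alpha_t}{\alpha}+D\Theta,\qquad \Theta=\frac{(\phi\psi)_t}{\phi\psi}.
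\end{equation}

We use two conditions on $U$, which are checked in the later sections. For a component $u_a$ of $\bu$ put $S_a=U^{-1}\partial U/\partial u_a$. Let $\fh$ be the smallest Lie algebra over $\cF$ which contains $I$ and all $S_a$ and is invariant under the map $\mathcal T:S\mapsto U^{-1}S^{(1)}U$ and its inverse.

\begin{itemize}
\item[(A)] $\fh$ contains $\lambda^\kappa\fsl_r(\cF[\lambda])$.
\end{itemize}

For $r=2$ let $x$ and $y$ be the components of $\phi$ and $\psi$ that are not normalized to $1$. Then $\phi\psi=1+xy$.

\begin{itemize}
\item[(B)] The series $\partial x/\partial u_a$ are nonzero and their orders represent all residues modulo $2-\kappa$. The same holds for the series $\partial y^{(1)}/\partial u_a$. Moreover, for some $a$, no coefficient $\Gamma_\nu$ with $\nu\ge1$ of
\[
\Gamma=\tr S_a-2\,\frac{\phi S_a\psi}{\phi\psi}=\sum_{\nu\ge0}\Gamma_\nu\lambda^{-\nu}
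\]
is a $\CC$-linear combination of the preceding ones.
\end{itemize}
It suffices to test the last property on fields independent of $n$. There $\alpha$ is an eigenvalue of $U$, and $\Gamma=\partial\log(\det U/\alpha^2)/\partial u_a$.

\begin{theorem}\label{general}
Assume (A). For a deformation \eqref{def} the following are equivalent:
\begin{itemize}
\item[(i)] all but finitely many $h_m$ are conserved;
\item[(ii)] all $h_m$ are conserved;
\item[(iii)] $U_t=\nabla V$ for some $V\in\fgl_r(\cE(\lambda))$.
\end{itemize}
If $r=2$ and (B) holds, they are also equivalent to:
\begin{itemize}
\item[(iv)] infinitely many linearly independent combinations of the $h_m$ are conserved.
\end{itemize}
The matrix $V$ is unique up to a shift-invariant scalar, and it can be chosen with $\tr V$ independent of $\lambda$. The monic polynomial $p\in\cE[\lambda]$ of least degree with $pV\in\fgl_r(\cR)$ then satisfies
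\begin{equation}\label{bound}
p^{(1)}=p,\qquad 2(r-1)\deg p\le d .
\end{equation}
\end{theorem}

\subsection{The two half-lines}
Fix $n_0>l$ and put
\[
\cE_+=\CC(\chi,\bu^{(k)}:k\ge-n_0),\quad
\cE_-=\CC(\chi,\bu^{(k)}:k\le n_0),\quad \cE_0=\cE_+\cap\cE_- .
\]
Let $\KK_+,\KK_-,\KK_0$ be the corresponding fields of series in $\lambda^{-1}$. Then $E^{\pm1}\cE_\pm\subset\cE_\pm$. The entries of $\psi,\psi_t,\alpha,\alpha_t$ lie in $\KK_-$, and those of $\phi,\phi_t,\beta,\beta_t$ lie in $\KK_+$. A component of $\bu^{(k)}$ is called a \emph{right variable} if $k>n_0$, and a \emph{left variable} if $k<-n_0$. Partial derivatives are taken with $\chi$ fixed unless we say otherwise.

\begin{lemma}\label{fields}
(a) If $g\in\KK$ and $Dg\in\KK_\pm$, then $g\in\KK_\pm$.

(b) The fields $\KK_+$ and $\KK_-$ are linearly disjoint over $\KK_0$.

(c) The components of $\psi$ are linearly independent over $\KK_+$, and those of $\phi$ over $\KK_-$.
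\end{lemma}

\begin{proof}
(a) We may take $g\in\cE$. For large $n$ we have $g^{(\pm n)}\in\cE_\pm$. Now use
\[
g=g^{(n)}-\sum_{k=0}^{n-1}E^kDg=g^{(-n)}+\sum_{k=1}^nE^{-k}Dg .
\]

(b) We use a standard fact \cite{Ko}: if a subfield $\mathbb L\subset\KK$ is stable under a set of derivations, then $\mathbb L$ and the constants of $\KK$ are linearly disjoint over the constants of $\mathbb L$. To prove it, differentiate a shortest $\mathbb L$-linear relation between constants, with one coefficient equal to $1$. Apply this to $\mathbb L=\KK_-$ and the derivatives in the left variables.

(c) Let $W$ be the space of rows $c$ over $\CC((\lambda^{-1}))$ with $c\psi=0$. Apply the same fact to the series depending only on $\bu^{(k)}$, $k<n$. It shows that every row which annihilates $\psi^{(n)}$ and does not depend on these variables lies in the span $\KK W$.

If $c\in W$, then $cU\psi=\alpha c\psi^{(1)}=0$, and so $cU\in\KK W$. The space $\KK W$ has a basis of constant rows. Hence the algebra of matrices preserving it contains $U^{\pm1}$ and is stable under shifts and partial derivatives. This algebra therefore contains $\fh$. Since $\psi\ne0$, condition (A) gives $W=0$.

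Now let $c\psi=0$ with $c$ over $\KK_+$. The row $cU^{(-1)}\cdots U^{(-n_0)}$ annihilates $\psi^{(-n_0)}$ and contains no left variable. Thus $c=0$. The proof for $\phi$ is the same with columns in place of rows.
\end{proof}

\begin{lemma}\label{split}
Assume (i), or assume $r=2$, (B) and (iv). Then $\Theta\in\KK_-+\KK_+$ for a suitable $n_0$.
\end{lemma}

\begin{proof}
For $h=\sum_{k=1}^mc_kh_k$ with $c_m=1$, and a series $g=\sum g_k\lambda^{-k}$, write $[g]_h=\sum c_kg_k$. If $h_t=D\sigma$, then $D\sigma=[\alpha_t/\alpha]_h$ and $D(\sigma+[\Theta]_h)=[\beta_t/\beta]_h$. By Lemma \ref{fields}(a),
\begin{equation}\label{one}
[\Theta]_h\in\cE_-+\cE_+ .
\end{equation}
Under (i) this covers all but finitely many coefficients of $\Theta$. The others lie in $\cE_0$ after we enlarge $n_0$.

Now assume $r=2$, (B) and (iv). Let $\mathcal M$ be the infinite set of leading indices $m$ of conserved combinations. Let $i$ run over the right variables and $j$ over the left variables. Differentiating $\Theta=(x_ty+xy_t)/(1+xy)$ gives $\partial_i\partial_j\Theta=g_{ij}B_{ij}$, where
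\[
g_{ij}=\frac{\partial_ix\,\partial_jy}{(1+xy)^2},\quad
B_{ij}=A_i+\bar A_j-2\Theta,\quad
A_i=\frac{\partial_i(x_t)}{\partial_ix},\quad
\bar A_j=\frac{\partial_j(y_t)}{\partial_jy}.
\]
By \eqref{one},
\begin{equation}\label{gB}
[g_{ij}B_{ij}]_h=0\quad\text{for every conserved }h .
\end{equation}
We show in four steps that all $B_{ij}$ vanish.

\emph{Step 1: change of the base point.} For $n\ge1$, $x$ is a M\"obius function of $x^{(n)}$ whose coefficients depend on $\bu,\dots,\bu^{(n-1)}$. By \eqref{Weyl} its derivative is
\[
\Lambda_n=\prod_{k=0}^{n-1}(\det U/\beta^2)^{(k)},\qquad \ord\Lambda_n=(2-\kappa)n .
\]
Let $i$ lie at a site greater than $n+n_0$, and let $i'$ be the same component $n$ sites to the left. Then $\partial_i$ annihilates $\chi^{(n)}$ and $Y,\dots,Y^{(n-1)}$, and $\partial_i=E^n\partial_{i'}E^{-n}$. The chain rule gives
\begin{equation}\label{base}
\partial_ix=\Lambda_n\,E^n\partial_{i'}x,\qquad A_i=(\Lambda_n)_t/\Lambda_n+E^nA_{i'} .
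\end{equation}
The same formulas hold on the left, with $\alpha$ in place of $\beta$ and backward shifts.

Put $o(i)=\ord\partial_ix$ and $o(j)=\ord\partial_jy$, so that $\ord g_{ij}=o(i)+o(j)$. By (B) these orders are finite, and there is $o_0$ such that every integer $o\ge o_0$ occurs both as $o(i)$ and as $o(j)$. By \eqref{base} the orders of the $B_{ij}$ are bounded below.

\emph{Step 2: the leading coefficients are periodic.} Suppose that some $B_{ij}\ne0$, and let $k_0$ be the least order that occurs. The coefficient of $\lambda^{-k_0}$ in $B_{ij}$ has the form $b_{ij}=a_i+\bar a_j$, where $a_i$ comes from $A_i$. By \eqref{gB},
\begin{equation}\label{anti}
a_i+\bar a_j=0\quad\text{whenever}\quad o(i)+o(j)+k_0\in\mathcal M .
\end{equation}
Since $\mathcal M$ is infinite, $a_i=a(o(i))$ depends only on $o(i)$. Choose large $m$ and $m+T$ in $\mathcal M$, with $T>0$. Then \eqref{anti} gives $a(o+T)=a(o)$ for $o=o_0,o_0+1$. By \eqref{base} with $n=1$, increasing $o$ by $2-\kappa$ replaces $a(o+T)-a(o)$ by its shift. So $a(o)$ has period $T$ for $o\ge o_0$.

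\emph{Step 3: a variation that leaves the auxiliary fields unchanged at both ends.} Let $u_a$ be the component in the last part of (B). Put $n_1=n_0+dT+2$ and $n=n_1+n_0+1$. Consider the derivations
\[
\xi=\sum_{n_0<k\le n_1}\xi_k\,\frac{\partial}{\partial u_a^{(k)}},\qquad \xi_k\in\cE,\qquad \xi\chi^{(n)}=0 .
\]
The last condition consists of $d$ linear equations on the $\xi_k$. Such a $\xi$ annihilates $\KK_-$ and $E^n\KK_+$. By \eqref{base}, for all $j$ and all $i$ beyond the site $n+n_0$,
\[
\xi g_{ij}=Gg_{ij},\qquad \xi B_{ij}=Z,
\]
where $G=\xi\log\bigl(\Lambda_n/(\phi\psi)^2\bigr)$ and $Z$ do not depend on $i,j$. With $\Pi=U^{(n-1)}\cdots U$ we have $\Lambda_n/(\phi\psi)^2=\det\Pi/(\phi^{(n)}\Pi\psi)^2$. Therefore
\[
G=\sum_k\xi_k\Gamma^{(k)}=\sum_{\nu\ge0}G_\nu\lambda^{-\nu}.
\]
Regard the $G_\nu$ as linear forms in the $\xi_k$. The shift-invariant elements of $\cF$ are the complex numbers. So (B) and the Casorati determinant criterion show that each $G_\nu$ with $1\le\nu\le dT+1$ is independent of the preceding forms. After $d$ linear equations are imposed, this fails for at most $d$ values of $\nu$. Hence we can choose $\xi$ so that $\nu=\ord G$ is one of $1,T+1,\dots,dT+1$.

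\emph{Step 4: the leading coefficients vanish.} Applying $\xi$ to \eqref{gB} gives
\[
[g_{ij}(GB_{ij}+Z)]_h=0 .
\]
If $\ord Z<\nu+k_0$, this is violated when $o(i)+o(j)+\ord Z\in\mathcal M$. So $\ord Z\ge\nu+k_0$, and
\[
G_\nu b_{ij}+Z_{\nu+k_0}=0\quad\text{whenever}\quad o(i)+o(j)+\nu+k_0\in\mathcal M .
\]
For such $i,j$, with $o=o(i)$, \eqref{anti} and periodicity give $b_{ij}=a(o)-a(o+\nu)=a(o)-a(o+1)$. Thus $a(o)-a(o+1)$ is the same for all large $o$. Being periodic, $a(o)$ is constant for $o\ge o_0$. Now \eqref{anti} shows that all $\bar a_j$ equal minus this constant, and then that all $a_i$ equal it. So all $b_{ij}$ vanish, contrary to the choice of $k_0$.

We have proved $\partial_i\partial_j\Theta=0$. In each coefficient of $\Theta$ replace the right variables by generic numbers. The resulting series $\Theta^\circ\in\KK_-$ has $\partial_j\Theta^\circ=\partial_j\Theta$ for all $j$. Hence $\Theta-\Theta^\circ\in\KK_+$.
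\end{proof}

\subsection{The Lax representation}
\begin{lemma}\label{formal}
If $\Theta\in\KK_-+\KK_+$, then $U_t=\nabla V$ for some $V\in\fgl_r(\KK_0)$ whose trace is independent of $\lambda$.
\end{lemma}

\begin{proof}
Write $\Theta=\tau-\sigma$ with $\sigma\in\KK_-$ and $\tau\in\KK_+$, both $O(\lambda^{-1})$. This means that
\[
\phi\,(\psi_t+\sigma\psi)=(\tau\phi-\phi_t)\,\psi .
\]
By Lemma \ref{fields}(b) this is an identity in $\KK_+\otimes_{\KK_0}\KK_-$. By Lemma \ref{fields}(c) there are $\KK_0$-linear functionals $\ell_i:\KK_+\to\KK_0$ with $\ell_i(\phi_k)=\delta_{ik}$. Applying $\ell_i\otimes1$ gives
\[
\psi_t+\sigma\psi=V\psi,\qquad V_{ik}=\ell_i(\tau\phi_k-\phi_{k,t})\in\KK_0 .
\]
By \eqref{Theta}, the series $\varepsilon=\alpha_t/\alpha-D\sigma=\beta_t/\beta-D\tau$ lies in $\KK_+$ and is $O(\lambda^{-1})$. Differentiating $U\psi=\alpha\psi^{(1)}$ with respect to $t$, we obtain
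\[
(U_t-\nabla V-\varepsilon U)\psi=0 .
\]
The matrix in brackets has entries in $\KK_+$, so it vanishes by Lemma \ref{fields}(c). Multiplying it by $U^{-1}$ and taking the trace gives $f_t/f=D\tr V+r\varepsilon$. Let $s$ be the coefficient of $\lambda^0$ in $\tr V$. Then $f_t/f=Ds$, so $D(s-\tr V)=r\varepsilon$. The matrix $V+r^{-1}(s-\tr V)I$ has the required properties.
\end{proof}

\begin{lemma}\label{rational}
The matrix $V$ of Lemma \ref{formal} is rational in $\lambda$, and \eqref{bound} holds.
\end{lemma}

\begin{proof}
Let $\bar V\in\fsl_r(\KK/\cR)$ be the class of $V$. Since $U_tU^{-1}$ has entries in $\cR$,
\begin{equation}\label{conj}
\bar V^{(1)}=U\bar VU^{-1}.
\end{equation}
Let $\mathfrak D$ be the space of derivations of $\cE$ that vanish on $\cF$. It has dimension $d$ over $\cE$. Put
\[
\mathfrak k=\{S\in\fgl_r(\cF[\lambda,\lambda^{-\kappa}]):\ [S,\bar V]=\xi\bar V\ \text{for some }\xi\in\mathfrak D\}.
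\]
If $S,S'$ correspond to $\xi,\xi'$, then $[S',S]$ corresponds to $[\xi,\xi']$. By \eqref{conj}, $\mathcal T^{\pm1}S$ corresponds to $E^{\pm1}\xi E^{\mp1}$. So $\mathfrak k$ is a Lie algebra over $\cF$ which is invariant under $\mathcal T^{\pm1}$, and it contains $I$.

We claim that $S_a\in\mathfrak k$. Put $n=n_0+1$. Extend $\partial/\partial u_a$ from $\cF$ to derivations $\partial^\pm$ of $\cE$ by requiring $\partial^\pm\chi^{(\pm n)}=0$. Since $V$ has entries in $\KK_0$, we have $\partial^\pm V^{(\pm n)}=0$. Both derivations annihilate $U^{(k)}$ for $k\ne0$. Hence \eqref{conj} gives $\partial^-\bar V=0$ and $\partial^+\bar V^{(1)}=0$. The second equation means $\partial^+\bar V=[\bar V,S_a]$. Thus $(\partial^--\partial^+)\bar V=[S_a,\bar V]$, and $\partial^--\partial^+\in\mathfrak D$.

So $\fh\subset\mathfrak k$. By (A), the $\cE[\lambda]$-module
\[
\mathcal N=[\lambda^\kappa\fsl_r(\cE[\lambda]),\bar V]
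\]
has dimension at most $d$ over $\cE$. A nonzero polynomial therefore annihilates $\mathcal N$. It also annihilates $\bar V$, because $\fsl_r$ has no centre and $\lambda^\kappa$ is invertible in $\cR$. Hence $V$ is rational. The polynomial $p$ generates the annihilator of $\bar V$, and \eqref{conj} gives $p^{(1)}=p$. If $\kappa=1$, then $p(0)\ne0$.

Extend the scalars to an algebraic closure of $\cE$. Then $\mathcal N$ is the direct sum of its parts at the roots $\lambda_j$ of $p$. Let $m_j$ be the multiplicity of $\lambda_j$, and let $M_j(\lambda-\lambda_j)^{-m_j}$ be the leading term of $V$ there. The matrix $M_j$ is traceless and nonzero, so $\dim[\fsl_r,M_j]\ge2(r-1)$. Commuting $\bar V$ with $\lambda^\kappa(\lambda-\lambda_j)^k\fsl_r$, $0\le k<m_j$, gives at least $2(r-1)$ independent leading terms for each of the $m_j$ orders of the pole. Hence $d\ge\dim\mathcal N\ge2(r-1)\sum m_j$.
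\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Clearly (ii) implies (i) and (iv). Lemmas \ref{split}--\ref{rational} lead from either of these to (iii) and \eqref{bound}. Assume (iii). Differentiate $U\psi=\alpha\psi^{(1)}$, multiply by $\phi^{(1)}$, and divide by $\alpha(\phi\psi)^{(1)}=\beta\phi\psi$. This gives
\begin{equation}\label{flux}
\frac{\alpha_t}{\alpha}=D\,\frac{\phi(V\psi-\psi_t)}{\phi\psi},
\end{equation}
which is (ii).

For uniqueness let $\nabla W=0$ with $W$ rational, and take $n_0$ so large that $W$ has entries in $\KK_0$. The series $c=\phi W\psi/\phi\psi$ is shift invariant, so $c\in\KK_0$ by Lemma \ref{fields}(a). Since $\phi(W-cI)\psi=0$, Lemma \ref{fields}(c) gives $W=cI$.
\end{proof}

\subsection{Passage to the Hamiltonian form}
We recall the bi-Hamiltonian structure of the three hierarchies; see \cite{HLYZ}. The flows satisfy $X_i=J\,\delta H_i/\delta\bu$ and $X_{i+1}=K\,\delta H_i/\delta\bu$. For the Toda and Kac-van Moerbeke hierarchies, $K$ maps $\ker J$ onto the span of $X_1$. For the Ablowitz-Ladik hierarchy $J$ is invertible, and the summation constants in $K$ contribute an arbitrary combination of $X_0$ and $X_1$. The statements on kernels and constants are immediate from the formulas in the next three sections.

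\begin{lemma}\label{pencil}
Fix $t$, and regard $\bu$ and $\bu_t$ as sequences. They satisfy a system \eqref{cGKD} if and only if
\begin{equation}\label{eta}
(K-\lambda J)\eta(\lambda)=\bu_t,
\end{equation}
where $\eta$ is a polynomial in $\lambda$ divided by a polynomial independent of $n$. One may take for $\lambda_j$ and $m_j$ the roots of this denominator and their multiplicities.
\end{lemma}

\begin{proof}
Expand $\eta$ in partial fractions:
\[
\eta=\sum_{k=0}^m\lambda^{m-k}\eta_k-\sum_{j}\sum_{k=1}^{m_j}\frac{\omega_{j,k}}{(\lambda-\lambda_j)^k}.
\]
The principal parts of \eqref{eta} are (\ref{cGKD}b). The positive powers of $\lambda$ give $J\eta_0=0$ and $J\eta_{k+1}=K\eta_k$. The constant term is $\bu_t=K\eta_m+\sum J\omega_{j,1}$. If $K\eta_k=\sum c_iX_i$, then $\eta_{k+1}-\sum c_i\,\delta H_i/\delta\bu\in\ker J$. By induction, the possible values of $K\eta_m$, $m\ge0$, are exactly the finite combinations of the $X_i$.
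\end{proof}

To prove Theorem \ref{main}, apart from sharpness, we now check (A) and (B) and convert $U_t=\nabla V$ into \eqref{eta}. In each case the conversion can be reversed, which gives the converse stated in the introduction.

\section{The deformations of the Toda hierarchy}
Here $\bu=(v,u)^T$. We use the spectral problem $(E+u+vE^{-1})\varphi=\lambda\varphi$, for which
\begin{equation}\label{TodaU}
U=\begin{pmatrix}0&1\\-v&\lambda-u\end{pmatrix},\qquad \kappa=0,\qquad h_1=-u,\quad h_2=-v-\tfrac12u^2 .
\end{equation}
The first flow is $X_1=(v(u^{(-1)}-u),\,v-v^{(1)})^T$. On $\eta=(w/v,q)^T$ the Hamiltonian operators act by
\[
(K-\lambda J)\eta=\begin{pmatrix}
v\bigl[w^{(-1)}-w^{(1)}+(u^{(-1)}-\lambda)q^{(-1)}-(u-\lambda)q\bigr]\\
vq^{(-1)}-v^{(1)}q^{(1)}+(u-\lambda)(w-w^{(1)})\end{pmatrix}.
\]

We have $S_v=e_{11}/v$ and $S_u=e_{12}/v$. Their images under $\mathcal T^{-1}$ are multiples of $(\lambda-u^{(-1)})e_{21}-e_{22}$ and $e_{21}$. So $\fh$ contains $\fgl_2(\cF)$ and $\lambda e_{21}$, and (A) follows. Next,
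\[
x=\frac{-v}{\lambda-u+x^{(1)}},\qquad y^{(1)}=\frac1{\lambda-u-vy}.
\]
The derivatives of $x$ in $v,u$ have orders $1,2$, and those of $y^{(1)}$ have orders $3,2$. On constant fields the component $u$ gives $\Gamma=2((\lambda-u)^2-4v)^{-1/2}$. Thus $\Gamma_0=0$, and $\Gamma_\nu$ has degree $\nu-1$ in $u$ for $\nu\ge1$. This proves (B).

Put $w=-V_{22}$ and $q=-V_{12}^{(1)}$. The first row of $U_t=\nabla V$ says that
\begin{equation}\label{TodaV}
V=-\mathcal V_\lambda[\eta],\qquad
\mathcal V_\lambda[\eta]=\begin{pmatrix}w^{(-1)}+(u^{(-1)}-\lambda)q^{(-1)}&q^{(-1)}\\-vq&w\end{pmatrix}.
\end{equation}
The second row is then exactly \eqref{eta}. Theorem \ref{general} and Lemma \ref{pencil} now give Theorem \ref{main} for the Toda hierarchy; sharpness is shown in Section 6.

We turn to the question of \cite{HLYZ}. Put
\begin{align*}
F_j&=v^{(1)}\bar\psi_j^{(1)}+(u-\lambda_j)\bar\psi_j+\bar\psi_j^{(-1)}-\frac{\mu_j}{v\bar\psi_j\bar\phi_j\bar\phi_j^{(-1)}},\\
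G_j&=\bar\phi_j^{(1)}+(u-\lambda_j)\bar\phi_j+v\bar\phi_j^{(-1)}-\frac{\mu_j}{v^{(1)}\bar\psi_j\bar\psi_j^{(1)}\bar\phi_j}.
\end{align*}
Up to the sign of $\bar\phi_j$, the system of \cite{HLYZ} is
\begin{equation}\label{TodaR}
\bu_t=X_m+\sum_{j=1}^NJ\begin{pmatrix}\bar\psi_j\bar\phi_j^{(-1)}\\ \bar\psi_j\bar\phi_j\end{pmatrix},\qquad F_j=G_j=0 .
\end{equation}
As Yao and Zeng did for continuous systems \cite{YZ0,YZ}, we put $\mu_j$ into the residue of the Lax matrix:
\begin{equation}\label{M}
M_j=\begin{pmatrix}\bar\psi_j^{(-1)}\\ v\bar\psi_j\end{pmatrix}\bigl(-\bar\phi_j,\ \bar\phi_j^{(-1)}\bigr)
+\frac{\mu_j\,e_{11}}{v\bar\psi_j\bar\phi_j^{(-1)}},\qquad
W_j=\frac{M_j}{\lambda-\lambda_j}-\bar\psi_j^{(-1)}\bar\phi_j^{(-1)}e_{11}.
\end{equation}
Thus $\det M_j=\mu_j$. Let $V_m$ be the polynomial Lax matrix of $X_m$.

\begin{proposition}\label{PToda}
Let the $\lambda_j$ be distinct. The equation $U_t=\nabla(V_m+\sum_jW_j)$, taken identically in $\lambda$, is equivalent to the whole system \eqref{TodaR}.
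\end{proposition}

\begin{proof}
Put $q_j=\bar\psi_j\bar\phi_j$ and $w_j=v\bar\psi_j\bar\phi_j^{(-1)}$. Since $U=U(\lambda_j)+(\lambda-\lambda_j)e_{22}$,
\begin{equation}\label{nablaW}
\nabla W_j=\frac{\Omega_j}{\lambda-\lambda_j}+v(q_j-q_j^{(-1)})e_{21}+(Dw_j)e_{22}.
\end{equation}
Multiplying out the residue gives
\begin{equation}\label{Omega}
\Omega_j=M_j^{(1)}U(\lambda_j)-U(\lambda_j)M_j=
\begin{pmatrix}0&-\bar\psi_jG_j\\-v\bar\phi_jF_j&v\bar\phi_j^{(-1)}F_j-v^{(1)}\bar\psi_j^{(1)}G_j\end{pmatrix}.
\end{equation}
So the residues vanish exactly when $F_j=G_j=0$. As $U_t=-v_te_{21}-u_te_{22}$, the remaining terms give the evolution equation.
\end{proof}

Over $\CC$, a simple pole always reduces to an ordinary self-consistent source. Indeed, let $(K-\lambda_jJ)\omega=0$. Then $M=\mathcal V_{\lambda_j}[\omega]$ satisfies $M^{(1)}U(\lambda_j)=U(\lambda_j)M$, so an eigenvalue $c$ of $M$ is independent of $n$. Replacing $\omega$ by $\omega-(c/v,0)^T$ leaves $J\omega$ unchanged and replaces $M$ by the singular matrix $M-cI$. At $n=0$ write $M-cI$ in the form \eqref{M} with $\mu_j=0$, and continue $\bar\psi_j,\bar\phi_j$ by the linear equations $F_j=G_j=0$. By \eqref{Omega} the two matrices agree for all $n$.

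Consequently, a deformation as in Theorem \ref{main} of order $d\le1$ gives only combinations of Toda flows. One of order $d\le3$ adds at most one self-consistent source of the type studied in \cite{LZ}.

\section{The deformations of the Kac-van Moerbeke hierarchy}
Here $\bu=v$, and the spectral problem is $(E+vE^{-1})\varphi=\zeta\varphi$. Its matrix $\hat U$ is \eqref{TodaU} with $u=0$ and $\zeta$ in place of $\lambda$. Put $\lambda=\zeta^2$. Conjugating $\zeta\hat U$ by $\diag(\zeta,1)$ gives
\[
U=\begin{pmatrix}0&\lambda\\-v&\lambda\end{pmatrix},\qquad \kappa=1,\qquad h_1=-v .
\]
The first flow is $X_1=v(v^{(-1)}-v^{(1)})$, and $J=v(E^{-1}-E)v$. The pencil can be written as
\[
(K-\lambda J)\frac{g}{v}=v(1+E^{-1})\mathcal Pg,\qquad
\mathcal Pg=v(g+g^{(-1)})-v^{(1)}(g^{(1)}+g^{(2)})+\lambda Dg .
\]

We have $S_v=e_{11}/v$, $\mathcal T^{-1}e_{11}=e_{22}-e_{21}$ and $\mathcal Te_{11}=e_{22}+\lambda e_{12}/v$. So $\fh$ contains $e_{21}$ and $\lambda e_{12}$, and their commutators give (A). The series
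\[
x=\frac{-v}{\lambda(1+x^{(1)})},\qquad y^{(1)}=\frac{\lambda}{\lambda-vy}
\]
depend on $v$. On constant fields $\Gamma=v^{-1}(1-4v/\lambda)^{-1/2}$, so $\Gamma_\nu$ is a nonzero multiple of $v^{\nu-1}$. This proves (B).

Again put $w=-V_{22}$ and $q=-V_{12}^{(1)}$. The first row of $U_t=\nabla V$ determines the other two entries of $V$, and the second row becomes
\begin{equation}\label{KvMz}
vq^{(-1)}-v^{(1)}q^{(1)}+\lambda Dw=0,\qquad
v_t/v=(1-E^{-1})(q-w-w^{(1)}).
\end{equation}
Along a solution, let $z$ be the value of $q-w-w^{(1)}$ at a regular value of $\lambda$. Then $q-w-w^{(1)}-z$ is independent of $n$. Adding half of it to $w$ does not change \eqref{KvMz}, so we may suppose that it vanishes. Choose a sequence $s$ with $s+s^{(1)}=z$, and put $g=w+s$. Then $q=g+g^{(1)}$, and \eqref{KvMz} reads
\[
\mathcal Pg=\lambda Ds,\qquad v_t=v(s^{(1)}-s^{(-1)}).
\]
Applying $v(1+E^{-1})$ to the first equation gives \eqref{eta} with $\eta=g/(\lambda v)$. No new nonzero pole has appeared, so Theorem \ref{main} follows for this hierarchy.

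Conversely, for a system \eqref{cGKD} we have $v_t=v(s^{(1)}-s^{(-1)})$ with $s=-v(\sum c_i\,\delta H_i/\delta v+\sum\omega_{j,1})$. With $g=\lambda v\eta$, the sequence $\theta=\mathcal Pg-\lambda Ds$ satisfies $\theta^{(1)}=-\theta$. Then $q=g+g^{(1)}$ and $w=g-s+\theta/(2\lambda)$ solve \eqref{KvMz}.

The system of \cite{HLYZ} with constants $\mu_j$ is
\begin{subequations}\label{KvMR}
\begin{align}
&v_t=X_m+\sum_{j=1}^NJ(\bar\psi_j^{(-1)}\bar\phi_j),\\
&\bar\psi_j^{(1)}+v\bar\psi_j^{(-1)}=\zeta_j\bar\psi_j+\frac{\mu_j}{v^{(1)}\bar\psi_j\bar\phi_j\bar\phi_j^{(1)}},\\
&\bar\phi_j^{(-1)}+v^{(1)}\bar\phi_j^{(1)}=\zeta_j\bar\phi_j+\frac{\mu_j}{v\bar\psi_j^{(-1)}\bar\psi_j\bar\phi_j}.
\end{align}
\end{subequations}
Let $\hat W_j(\zeta)$ be the matrix $W_j$ of \eqref{M}, with $\bar\psi_j$ and $\bar\phi_j$ interchanged and with $\zeta,\zeta_j$ in place of $\lambda,\lambda_j$. Let $\hat V_m$ be the polynomial Lax matrix of $X_m$, and put $\Sigma=\diag(1,-1)$.

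\begin{proposition}\label{PKvM}
Let the $\zeta_j^2$ be distinct and nonzero, and put
\[
\hat V=\hat V_m+\sum_{j=1}^N\frac{\zeta_j}{2}\Bigl(\hat W_j(\zeta)+\Sigma\hat W_j(-\zeta)\Sigma\Bigr).
\]
Then $\hat U_t=\hat V^{(1)}\hat U-\hat U\hat V$ is equivalent to the whole system \eqref{KvMR}.
\end{proposition}

\begin{proof}
We use \eqref{nablaW} and \eqref{Omega} with $u=0$ and the same interchange. Now $w_j=v\bar\psi_j^{(-1)}\bar\phi_j$, and $\Omega_j=0$ is equivalent to (\ref{KvMR}b,c). Since $\hat U(\zeta)=-\Sigma\hat U(-\zeta)\Sigma$, the $j$th summand contributes
\[
\frac{\zeta_j}{2}\Bigl(\frac{\Omega_j}{\zeta-\zeta_j}+\frac{\Sigma\Omega_j\Sigma}{\zeta+\zeta_j}\Bigr)+\zeta_jv(q_j-q_j^{(-1)})e_{21}
\]
to $\hat V^{(1)}\hat U-\hat U\hat V$. So the residues give exactly the constraints. When these hold, the off-diagonal entries of $\Omega_j=0$ give $\zeta_jq_j=w_j^{(1)}-s_j=w_j-s_j^{(1)}$, where $s_j=(M_j)_{11}$. Hence $\zeta_j(q_j-q_j^{(-1)})=w_j^{(1)}-w_j^{(-1)}$, and the remaining terms give (\ref{KvMR}a).
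\end{proof}

In terms of the products $w_j$, each summand corresponds to a negative flow of Adler \cite{A1}. His Lax matrix also contains an integration constant. Proposition \ref{PKvM} recovers in addition the separate equations for $\bar\psi_j$ and $\bar\phi_j$.

\section{The deformations of the Ablowitz-Ladik hierarchy}
Here $\bu=(Q,R)^T$, and we put $\rho=1-QR$. Multiply the usual matrix $\left(\begin{smallmatrix}z&Q\\R&1/z\end{smallmatrix}\right)$ by $z$, conjugate it by $\diag(1,z)$, and put $\lambda=z^2$. This gives
\[
U=\begin{pmatrix}\lambda&Q\\\lambda R&1\end{pmatrix},\qquad\kappa=1,\qquad h_1=QR^{(-1)} .
\]
The operators $J$ and $K$ of \cite[Section 4.1]{HLYZ} act on $\eta=(\eta_Q,\eta_R)^T$ by
\[
J\eta=\begin{pmatrix}\rho\eta_R\\-\rho\eta_Q\end{pmatrix},\qquad
K\eta=\begin{pmatrix}\rho(\rho\eta_R+Q\pi_1)^{(1)}+Q\pi_2\\
-\rho\bigl((\rho\eta_Q)^{(-1)}+R^{(-1)}\pi_1\bigr)-R\pi_2\end{pmatrix}.
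\]
Here we have used $D^{-1}E=1+D^{-1}$ to collect the nonlocal terms into two potentials:
\begin{equation}\label{pot}
D\pi_1=Q\eta_Q-R\eta_R,\qquad D\pi_2=Q^{(1)}\rho\eta_Q-R(\rho\eta_R)^{(1)} .
\end{equation}
Their summation constants produce $X_1=(\rho Q^{(1)},-\rho R^{(-1)})^T$ and $X_0=(Q,-R)^T$. In Lemma \ref{pencil} the potentials are taken rational as well, and are expanded together with $\eta$ over a common denominator.

The matrices $\mathcal T^{-1}S_Q$ and $\mathcal T^{-1}S_R$ are multiples of $e_{12}-R^{(-1)}e_{11}$ and $e_{21}-Q^{(-1)}e_{22}$. These two, their commutator and $I$ are linearly independent, as one sees at $Q=R=0$. So $\fh$ contains $\fgl_2(\cF)$. It also contains $\mathcal T\fgl_2(\cF)$, and hence $\lambda e_{21}$. This proves (A). The series
\[
x=\frac{Q+x^{(1)}}{\lambda(1+Rx^{(1)})},\qquad y^{(1)}=\frac{\lambda R+y}{\lambda+Qy}
\]
depend on both $Q$ and $R$. On constant fields the component $Q$ gives
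\[
\Gamma=-\frac R\rho\,(\lambda+1)\bigl((\lambda-1)^2+4\lambda QR\bigr)^{-1/2}.
\]
Thus $\rho\Gamma_\nu/R$ is a polynomial of degree exactly $\nu$ in $QR$, and (B) holds.

Write $V=\left(\begin{smallmatrix}A&B\\\lambda C&-\lambda\pi_1\end{smallmatrix}\right)$ and put $\pi_2=A+QC$. The four entries of $U_t=\nabla V$ are
\begin{subequations}\label{ALz}
\begin{align}
&\pi_2=A^{(1)}+RB^{(1)},\qquad D\pi_1=QC^{(1)}-RB,\\
&Q_t=\rho B^{(1)}+Q\pi_2-\lambda(B-Q\pi_1),\qquad
R_t=-\rho C-R\pi_2+\lambda(C^{(1)}-R\pi_1^{(1)}).
\end{align}
\end{subequations}
Define $\eta$ by $B=\rho\eta_R+Q\pi_1$ and $C^{(1)}=\rho\eta_Q+R\pi_1^{(1)}$. The first equation in (\ref{ALz}a) means $D\pi_2=Q^{(1)}C^{(1)}-RB^{(1)}$. So (\ref{ALz}a) is equivalent to \eqref{pot}, and (\ref{ALz}b) is \eqref{eta}. This proves Theorem \ref{main} for the Ablowitz-Ladik hierarchy.

Only the densities from the expansion at $\lambda=\infty$ were needed. The local flows from the expansion at $\lambda=0$ have Lax matrices with a pole at $\lambda=0$ and need no auxiliary fields. This is why $\lambda_j=0$ must be left out of the bound.

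\section{The deformations of hierarchies of higher order}
Consider $(E+u_0+u_1E^{-1}+\dots+u_{r-1}E^{1-r})\varphi=\lambda\varphi$, which generates the lattice hierarchies of \cite{Ku85,BM}. Its matrix is
\begin{equation}\label{comp}
U=\sum_{i<r}e_{i,i+1}+\lambda e_{rr}-\sum_{k=0}^{r-1}u_ke_{r,r-k},\qquad\kappa=0 .
\end{equation}

\begin{proposition}
For every $r\ge2$ the matrix \eqref{comp} satisfies (A). For every $N$ there is a deformation of order $d=2(r-1)N$ which satisfies (iii) with $\deg p=N$.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_r$ be the standard basis. As $U^{-1}e_r=-e_1/u_{r-1}$, the $S_a$ span $e_{11},\dots,e_{1r}$. We have $e_{k+1}^TU^{-1}=e_k^T$, and $u_{r-1}e_1^TU^{-1}-\lambda e_{r-1}^T$ is independent of $\lambda$. Applying $\mathcal T^{-1}$ to $e_{12},\dots,e_{1r}$ gives $e_{r1},\dots,e_{r,r-1}\in\fh$. Then $e_{rr}=[e_{r1},e_{1r}]+e_{11}\in\fh$, and $\mathcal T^{-1}e_{11}$ gives $\lambda e_{r,r-1}\in\fh$.

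Suppose that $\fh$ contains the matrix units of row $i\le r-2$. Since $\mathcal Te_{i,r-1}\in e_{i+1,r}+\cF e_{1r}$, it contains $e_{i+1,r}$. Commutators with the $e_{rk}$ give all of row $i+1$. So $\fh$ contains $\fgl_r(\cF)$ and $\lambda e_{r,r-1}$, and (A) follows.

Now take distinct $\lambda_1,\dots,\lambda_N\in\CC$. As auxiliary fields take $N$ projectors $M_j$ of rank one, subject to $M_j^{(1)}=U(\lambda_j)M_jU(\lambda_j)^{-1}$. Such projectors form a rational variety of dimension $2(r-1)$, so this is a birational constraint of order $2(r-1)N$. Put
\[
V=\sum_j\Bigl(\frac{M_j}{\lambda-\lambda_j}+\Delta_j\Bigr),\qquad
(\Delta_j)_{ik}=-E^{k+1-r}(M_j)_{i+r-1-k,\,r}\quad(i\le k<r),
\]
with all other entries of $\Delta_j$ zero. Then $\nabla V=\sum_j(M_j^{(1)}e_{rr}-e_{rr}M_j+\nabla\Delta_j)$ is independent of $\lambda$. For $i<r$ its $(i,k)$ entry is
\[
\sum_j\Bigl((M_j)_{ir}^{(1)}\delta_{kr}+(\Delta_j)_{i,k-1}^{(1)}-(\Delta_j)_{i+1,k}\Bigr)=0 .
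\]
Hence $U_t=\nabla V$ defines a deformation \eqref{def}. By the uniqueness in Theorem \ref{general}, its polynomial is $p=\prod_j(\lambda-\lambda_j)$.
\end{proof}

The case $r=2$ gives the last assertion of Theorem \ref{main}.

\section{Conclusion}
For the three hierarchies of \cite{HLYZ}, the GKD and its confluent forms exhaust the nonholonomic deformations \eqref{def} that keep infinitely many standard conservation laws. Nonlinear birational constraints produce no further flows, and the order of the constraint bounds the number of sources. The constants $\mu_j$ of the Toda and Kac-van Moerbeke systems enter the Lax matrix through the determinants of its residues, and the resulting Lax pairs give the constraints as well as the evolution equations.

For spectral problems of order $r\ge3$ we obtained a rational Lax representation and a sharp bound on its poles, assuming that all but finitely many densities are conserved. We do not know whether infinitely many densities suffice in that case. The higher-dimensional problem raised in \cite{HLYZ} is not treated here.

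\begin{thebibliography}{99}
\bibitem{KKSST} A. Karasu-Kalkanl\i, A. Karasu, A. Sakovich, S. Sakovich and R. Turhan, J. Math. Phys. 49 (2008) 073516.
\bibitem{Ku} B. A. Kupershmidt, KdV6: an integrable system, Phys. Lett. A 372 (2008) 2634.
\bibitem{KKVV} P. H. M. Kersten, I. S. Krasil'shchik, A. M. Verbovetsky and R. Vitolo, Integrability of Kupershmidt deformations, Acta Appl. Math. 109 (2010) 75.
\bibitem{YZ} Y. Yao and Y. Zeng, The generalized Kupershmidt deformation for constructing new integrable systems from integrable bi-Hamiltonian systems, arXiv:1005.0281.
\bibitem{HLYZ} Y. Huang, R. Lin, Y. Yao and Y. Zeng, The generalized Kupershmidt deformation for constructing new discrete integrable systems, Theoret. and Math. Phys. 175 (2013) 596; arXiv:1304.3170.
\bibitem{LZ} X. Liu and Y. Zeng, On the Toda lattice equation with self-consistent sources, arXiv:nlin/0510014.
\bibitem{Kundu} A. Kundu, J. Phys. A 41 (2008) 495201.
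\bibitem{PV} G. M. Pritula and V. E. Vekslerchik, Negative Volterra flows, arXiv:nlin/0302030.
\bibitem{A1} V. E. Adler, Negative flows and non-autonomous reductions of the Volterra lattice, Open Commun. Nonlinear Math. Phys., Special Issue 1 (2024); arXiv:2307.08127.
\bibitem{A2} V. E. Adler, Negative flows for several integrable models, arXiv:2310.11549.
\bibitem{OR} D. C. Ong and C. Remling, Generalized Toda flows, arXiv:1801.03053.
\bibitem{PS} A. V. Petukhov and S. J. Sierra, The Poisson spectrum of the symmetric algebra of the Virasoro algebra, Compositio Math. 159 (2023).
\bibitem{Ko} E. R. Kolchin, Differential Algebra and Algebraic Groups, Academic Press, 1973.
\bibitem{YZ0} Y. Yao and Y. Zeng, Integrable Rosochatius deformations of higher-order constrained flows and the soliton hierarchy with self-consistent sources, J. Phys. A 41 (2008) 295205.
\bibitem{Ku85} B. A. Kupershmidt, Discrete Lax equations and differential-difference calculus, Ast\'erisque 123 (1985).
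\bibitem{BM} M. B\l aszak and K. Marciniak, $R$-matrix approach to lattice integrable systems, J. Math. Phys. 35 (1994) 4661.
\end{thebibliography}

\end{document}
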